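\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the extension theorem for\\
polynomial valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

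\begin{document}

\maketitle

\begin{abstract}
Knoerr and Ulivelli characterized, in terms of their support, the continuous
polynomial valuations that extend to a given cone of convex functions. A short
proof of their theorem is given, for the same cones and the same target spaces.
The valuation is continued to a polynomial on differences of convex functions,
and the required properties of the support are obtained from this polynomial by
taking pointwise maxima. The only result used from valuation theory is the
classical polynomiality theorem of Khovanski\u{\i} and Pukhlikov.

\bigskip
\noindent
{\bf 2020 AMS subject classification:} 52B45, 26B25\\
{\bf Keywords:} convex function, polynomial valuation, support, continuous
extension
\end{abstract}

\section{Introduction}

A map $Z$ from a family of extended real-valued functions to a vector space is a
\emph{valuation} if
\[
  Z(f\vee h)+Z(f\wedge h)=Z(f)+Z(h)
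\]
whenever the family contains $f$, $h$, their pointwise maximum $f\vee h$ and
their pointwise minimum $f\wedge h$. The families in this article lie in the
space $\Conv(\R^n)$ of lower semi-continuous convex functions
$f:\R^n\to\R\cup\{\infty\}$ whose domain $\dom f=\{f<\infty\}$ is non-empty.
Continuity always refers to the metrizable topology of epi-convergence. A
valuation is \emph{polynomial of degree at most $d$} if, for each $f$, the value
$Z(f+\ell)$ is a polynomial of degree at most $d$ in the affine function $\ell$.

Which valuations exist depends strongly on the family. For instance, Colesanti,
Ludwig and Mussnig \cite{CLMdec} showed that for $d=0$ the only continuous
real-valued examples on all of $\Conv(\R^n)$ are the constants, whereas there are
many on the space $\Conv(\R^n;\R)$ of finite convex functions. The question of
when a valuation extends to a larger family was studied for $d=0$ by Knoerr
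\cite{Ksupp} and answered for all $d$ and a large class of cones by Knoerr and
Ulivelli \cite{KU}. The simplest case of their answer is the following.

\begin{theorem}[{\cite[Theorem 1.1]{KU}}]\label{thm:Lip}
A real-valued continuous valuation on the Lipschitz convex functions on $\R^n$
that is polynomial of degree at most $d$ has exactly one extension to
$\Conv(\R^n;\R)$ with the same properties.
\end{theorem}

The purpose of this article is to give a short proof of the general result.

\subsection{Main results}\label{sec:main}

Let $\K^m$ be the set of convex bodies (non-empty compact convex sets) in $\R^m$.
We write $h_K$ for the support function of $K$, and $I_A$ for the function that
is $0$ on $A$ and $\infty$ elsewhere. The valuations to be extended are defined
on
\[
  \Cc\coloneqq\{h_K(\cdot,-1):K\in\K^{n+1}\},
\]
which is denoted by $\Conv^*_{\mathrm{cd}}(\R^n)$ in \cite{KU}.

\begin{definition}[{\cite[Definition 1.2]{KU}}]
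Suppose that $\Oc\subset\A$ are closed convex subsets of $\R^n$ with interior
points. An \emph{$(\A,\Oc)$-cone} is a set $\Gamma\subset\Conv(\R^n)$ that is
closed under sums and positive multiples, contains $I_\Oc$ and all functions
$f+I_\A$ with $f\in\Cc$, and satisfies $\Oc\subset\dom f\subset\A$ for all
$f\in\Gamma$.
\end{definition}

Throughout, $V$ is a real Hausdorff locally convex space, and $\PV_d(\Gamma,V)$
is the space of continuous valuations $\Gamma\to V$ that are polynomial of degree
at most $d$. Each $Z\in\PV_d(\Cc,V)$ has a \emph{support} $\supp Z$, a closed
subset of $\R^n$ described in Section~\ref{sec:support}. The main theorem of
\cite{KU} reads as follows.

\begin{theorem}[{\cite[Theorem 1.6]{KU}}]\label{thm:main}
Let $\Gamma$ be an $(\A,\Oc)$-cone.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $V$ admits a continuous norm, then $Y\mapsto Y(\,\cdot+I_\A)$ is a
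bijection from $\PV_d(\Gamma,V)$ onto
$\{Z\in\PV_d(\Cc,V):\supp Z\subset\interior\Oc\}$.
\item For arbitrary $V$, let $Z\in\PV_d(\Cc,V)$ have compact support contained in
$\interior\Oc$. Then there is exactly one $Y\in\PV_d(\Gamma,V)$ with
$Y(f+I_\A)=Z(f)$ for all $f\in\Cc$.
\end{enumerate}
\end{theorem}

The extensions in (b) are all restrictions of a single maximal one, which we
construct directly.

\begin{theorem}[{\cite[Corollary 1.8]{KU}}]\label{thm:max}
If $Z\in\PV_d(\Cc,V)$ has compact support, then it has a unique continuous
extension to
\[
  \Gamma_Z\coloneqq\{f\in\Conv(\R^n):\supp Z\subset\interior(\dom f)\}.
\]
This extension is a valuation and is polynomial of degree at most $d$.
\end{theorem}

The proof in \cite{KU}, which builds on \cite{Ksupp}, is the only earlier one
known to us; the later article \cite{Kloc} takes the theory of the support from
there. That proof decomposes $Z$ into homogeneous parts, estimates their
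polarizations in the $C^2$-norm, and turns them into distributions with the
Schwartz kernel theorem, following Goodey and Weil \cite{GW}. It then shows that
these distributions are supported on the diagonal, that their supports are
compact (with separate constructions at infinity and at $\partial\Oc$), and that
they reproduce $Z$ on smooth convex functions. The extension is built from
truncated epigraphs of conjugate functions, and Blaschke's selection theorem
gives its continuity.

We work instead with one polynomial $P$, which extends $Z$ to the vector space
$\Cc-\Cc$. There are three steps.
\begin{enumerate}[itemsep=0pt]
\item If $Z$ extends to $\Gamma$ and $V$ has a continuous norm, then $P$ is
bounded, hence constant, on the cone of functions in $\Cc$ that vanish on a
suitable convex body $K\subset\interior\Oc$. A test function supported in a
half-space strictly separated from $K$ is a difference of two such functions. So
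$\supp Z\subset K$.
\item The valuation property says that the second difference of $P$ in two
disjoint directions vanishes. By a partition of unity, $Z(f)$ therefore depends
only on the values of $f$ near $\supp Z$.
\item McShane's formula replaces $f$ near $\supp Z$ by an element of $\Cc$. It
commutes with minima and does not increase uniform distances, so it defines a
continuous valuation.
\end{enumerate}
No result of \cite{KU} or \cite{Ksupp} is used in these steps. Distributions
appear only in Lemma~\ref{lem:same}, where we check that our description of the
support agrees with the definition in \cite{KU}. The sharp homogeneous
decomposition and the representation results \cite[Theorems 1.3, 1.4 and 1.9]{KU}
are not needed and are not reproved.

Several ideas come from earlier work. The passage to convex bodies in $\R^{n+1}$
and the plan of extending a valuation through its locality are those of
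\cite{Ksupp,KU}. That continuity at $I_\Oc$ is what confines the support is an
insight of \cite{KU}. Extensions to differences go back to \cite{GW,PK}. The
identity in the second step is known as the Hammerstein property. Its relation to
diagonal supports is discussed in \cite{BDLR}, its use with partitions of unity
in \cite{BFR}, and its relation to valuations on vector lattices in \cite{BR}. It
takes the place of the diagonal support theorem, which for convex bodies is due
to Alesker \cite{Al00}. The formula in the third step is from \cite{McS}; the
closely related Lipschitz regularization was applied to valuations in
\cite{CLMhess,Ksupp}.

\subsection{Plan of the article}

Section~\ref{sec:prelim} lists the standard facts we use and constructs $P$. The
first two steps are carried out in Section~\ref{sec:support}.
Section~\ref{sec:ext} contains the third step and the proofs of the three
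theorems above.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the closed Euclidean ball of radius $r$ about the origin, and
set $u^+=u\vee0$ and $u^-=(-u)^+$. Our references for convex bodies and convex
functions are \cite{Sch} and \cite{RW}.

\subsection{Convex functions}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F:epi} Let $f_j,f\in\Conv(\R^n)$ and suppose that $\dom f$ has
interior points. Then epi-convergence $f_j\to f$ is equivalent to pointwise
convergence on a dense subset of $\R^n$, and also to uniform convergence on every
compact set that misses the boundary of $\dom f$ \cite[Theorem 7.17]{RW}.
\item\label{F:dense} Every $f\in\Conv(\R^n)$ is the supremum of countably many
affine functions, hence of an increasing sequence in $\Cc$. Any increasing
sequence in $\Conv(\R^n)$ with supremum $f$ epi-converges to $f$
\cite[Proposition 7.4]{RW}.
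\item\label{F:Lip} If $K\in\K^n$ and $f$ is convex with $|f|\le c$ on
$K+B_\varepsilon$, then $f$ is $(2c/\varepsilon)$-Lipschitz on $K$
\cite[Example 9.14]{RW}.
\end{enumerate}
The elements of $\Cc$ are Lipschitz. The set $\Cc$ contains the affine functions
and is closed under sums, non-negative multiples and maxima, which correspond to
Minkowski sums, dilates and convex hulls of unions. Hence
\[
  \Dc\coloneqq\Cc-\Cc
\]
is a vector space. It contains $u^\pm$ together with $u$, because
$(f-h)^+=(f\vee h)-h$. We need two more examples of functions in these spaces
(compare \cite[Lemmas 2.10 and 4.1]{KU}).

\begin{lemma}\label{lem:C}
If $g:\R^n\to\R$ is convex and $g-R|\cdot|$ is bounded for some $R\ge0$, then
$g\in\Cc$. Moreover, $C_c^\infty(\R^n)\subset\Dc$.
\end{lemma}

\begin{proof}
Let $\bigl|g-R|\cdot|\bigr|\le c$. The convex conjugate of $g$ satisfies
$I_{B_R}-c\le g^*\le I_{B_R}+c$. So $K=\{(y,t):g^*(y)\le t\le c\}$ is a convex
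body, and $h_K(\cdot,-1)=g^{**}=g$.

The Hessian of $q=\sqrt{1+|\cdot|^2}$ is positive definite. Given
$\phi\in C_c^\infty(\R^n)$, the function $Rq+\phi$ is therefore convex for large
$R$. By the first part, $Rq+\phi$ and $Rq$ belong to $\Cc$.
\end{proof}

\subsection{Polynomial valuations on convex bodies}

A valuation on $\K^m$ is a map $\mu$ with
$\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever $K\cup L$ is convex. The
following classical theorem is also the starting point of \cite{KU}. We use it in
the form stated in \cite[Theorem 2.3]{Al99}.

\begin{theorem}[Khovanski\u{\i} and Pukhlikov \cite{PK}]\label{thm:KP}
Let $\mu:\K^m\to\R$ be a valuation that is continuous in the Hausdorff metric.
Suppose that $\mu(K+x)$ is a polynomial of degree at most $d$ in $x\in\R^m$ for
each $K$. Then, for all $K_1,\dots,K_r\in\K^m$, the value
$\mu(t_1K_1+\dots+t_rK_r)$ is a polynomial of degree at most $m+d$ in
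$t_1,\dots,t_r\ge0$.
\end{theorem}

\subsection{From valuations to polynomials on differences}

Set $N=n+1+d$.

\begin{lemma}\label{lem:P}
Every $Z\in\PV_d(\Cc,V)$ has a unique extension $P:\Dc\to V$ whose restriction to
each finite-dimensional subspace is a polynomial. These polynomials have degree
at most $N$.
\end{lemma}

\begin{proof}
For each continuous linear functional $\lambda$ on $V$, Theorem~\ref{thm:KP}
applies to $K\mapsto\lambda(Z(h_K(\cdot,-1)))$. Indeed, Hausdorff convergence
implies pointwise convergence of support functions, translating $K$ adds an
affine function to $h_K(\cdot,-1)$, and $h_{K\cup L}=h_K\vee h_L$ and
$h_{K\cap L}=h_K\wedge h_L$ when $K\cup L$ is convex.

Given $f_1,\dots,f_r\in\Cc$, let $p:\R^r\to V$ be the Lagrange polynomial that
interpolates $t\mapsto Z(\sum t_if_i)$ on $\{0,\dots,N\}^r$. Since the
functionals $\lambda$ separate points, $p$ has degree at most $N$ and
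$p(t)=Z(\sum t_if_i)$ on $[0,\infty)^r$. The only possible definition of $P$ is
thus
\[
  P\Bigl(\sum t_if_i\Bigr)\coloneqq p(t),\qquad t\in\R^r.
\]
Adjoining further functions with coefficient $0$ does not change this value. So,
to see that $P$ is well defined, it suffices to compare two representations
$\sum t_if_i=\sum s_if_i$ with the same $f_i$. For these,
$p(t_1+a,\dots,t_r+a)=p(s_1+a,\dots,s_r+a)$ for all large $a$, and hence for
$a=0$.
\end{proof}

\section{The support}\label{sec:support}

From now on, $P$ denotes the extension of $Z\in\PV_d(\Cc,V)$ given by
Lemma~\ref{lem:P}.

\begin{definition}\label{def:supp}
The set $\supp Z$ is the complement of the union of all open sets $U\subset\R^n$
such that $P$ is constant on $C_c^\infty(U)$.
\end{definition}

In \cite{KU} the support is introduced as follows. One writes $Z$ as the constant
$Z(0)$ plus a finite sum of $k$-homogeneous components $Z_k$, $k\ge1$. The
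polarization of $Z_k$, extended to differences, is the symmetric $k$-linear map
$\overline Z_k$ on $\Dc$ with $\overline Z_k(f,\dots,f)=Z_k(f)$ for $f\in\Cc$.
The Goodey--Weil distribution $\GW(Z_k)$ is the distribution on $(\R^n)^k$, with
values in the completion of $V$, such that
\[
  \GW(Z_k)[\phi_1\otimes\dots\otimes\phi_k]=\overline Z_k(\phi_1,\dots,\phi_k)
\]
for test functions $\phi_i$. The support of $Z$ consists of the points $x$ with
$(x,\dots,x)\in\supp\GW(Z_k)$ for some $k\ge1$.

\begin{lemma}\label{lem:same}
The two definitions give the same set.
\end{lemma}

\begin{proof}
By the uniqueness in Lemma~\ref{lem:P},
$P(u)=Z(0)+\sum_{k\ge1}\overline Z_k(u,\dots,u)$. By scaling and polarization,
$P$ is constant on $C_c^\infty(U)$ if and only if each $\overline Z_k$ vanishes
on $C_c^\infty(U)^k$. Tensor products span a dense subspace of $C_c^\infty(U^k)$,
so this holds if and only if each $\GW(Z_k)$ vanishes on $U^k$. Finally, the sets
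$U^k$ with $U\ni x$ open form a neighbourhood basis of $(x,\dots,x)$.
\end{proof}

Only Definition~\ref{def:supp} is used below.

\subsection{Compactness}

The next statement plays the role of \cite[Theorem 4.6]{KU}.

\begin{proposition}\label{prop:compact}
Let $V$ admit a continuous norm, let $\Gamma$ be an $(\A,\Oc)$-cone, and let
$Y\in\PV_d(\Gamma,V)$. Then $Z=Y(\,\cdot+I_\A)$ belongs to $\PV_d(\Cc,V)$, and
$\supp Z$ is a compact subset of $\interior\Oc$.
\end{proposition}

\begin{proof}
The map $f\mapsto f+I_\A$ is continuous on $\Cc$ by \ref{F:epi}, and it commutes
with maxima, minima and the addition of affine functions. So $Z\in\PV_d(\Cc,V)$.
We first show that
\begin{equation}\label{eq:O}
  Z(f)=Y(f+I_\Oc)\qquad\text{for } f\in\Cc.
\end{equation}
By \ref{F:dense}, there are $g_j\in\Cc$ increasing to $I_\Oc$, and
$f+tg_j+I_\A\to f+I_\Oc$ in $\Gamma$ for each $t>0$. Thus the polynomials
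$t\mapsto Z(f+tg_j)$, which have degree at most $N$, converge to the constant
$Y(f+I_\Oc)$ at $t=1,\dots,N+1$. By Lagrange interpolation they also do so at
$t=0$, which is \eqref{eq:O}.

For $K\in\K^n$ consider the convex cone $G_K=\{g\in\Cc:g=0\text{ on }K\}$. Fix a
continuous norm $\|\cdot\|$ on $V$. We claim that $\|Z\|$ is bounded on $G_K$ for
some convex body $K\subset\interior\Oc$. Otherwise, take convex bodies $K_j$
increasing to $\interior\Oc$ and $f_j\in G_{K_j}$ with $\|Z(f_j)\|\ge j$. Then
$f_j+I_\Oc\to I_\Oc$ pointwise outside $\partial\Oc$. By \ref{F:epi} and
\eqref{eq:O} we get $Z(f_j)\to Y(I_\Oc)$, a contradiction.

Fix such a body $K$. For $g,g'\in G_K$, the polynomial $(s,t)\mapsto P(sg+tg')$
is bounded in norm on $[0,\infty)^2$. It is therefore constant along each ray
from the origin in this quadrant, and hence constant on $\R^2$. Consequently,
\begin{equation}\label{eq:G}
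  P=Z(0)\quad\text{on } G_K-G_K.
\end{equation}
Now let $x\notin K$. Choose an affine function $\ell$ with $\ell(x)>0$ and
$\ell<0$ on $K$, and put $U=\{\ell>0\}$. Let $\phi\in C_c^\infty(U)$, and write
$\phi=f-h$ with $f,h\in\Cc$. For large $c$, both $f+c\ell$ and $h+c\ell$ are
negative on $K$ and positive on $\supp\phi$. Outside $\supp\phi$ they are equal.
Therefore
\[
  \phi=(f+c\ell)^+-(h+c\ell)^+\in G_K-G_K.
\]
By \eqref{eq:G}, $P$ is constant on $C_c^\infty(U)$, so $x\notin\supp Z$. Thus
the closed set $\supp Z$ is contained in $K$.
\end{proof}

\subsection{Locality}

In this subsection $V$ and $Z\in\PV_d(\Cc,V)$ are arbitrary. For a map
$Q:\Dc\to V$ and $u\in\Dc$ we set $\Delta_uQ(w)=Q(w+u)-Q(w)$. These difference
operators commute.

\begin{lemma}\label{lem:disjoint}
If $u,v\in\Dc$ satisfy $uv=0$, then $\Delta_u\Delta_vP=0$.
\end{lemma}

\begin{proof}
For any $Q$, the set $\{u:\Delta_uQ=0\}$ of its periods is an additive group.
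Splitting $u=u^+-u^-$ and then $v=v^+-v^-$, we may thus assume $u,v\ge0$. Given
$w\in\Dc$, choose $g\in\Cc$ such that $g+w$, $g+w+u$ and $g+w+v$ lie in $\Cc$.
For $t\ge1$, the functions $tg+w+u$ and $tg+w+v$ have minimum $tg+w$ and maximum
$tg+w+u+v$, and all four lie in $\Cc$. The valuation property gives
$\Delta_u\Delta_vP(tg+w)=0$. The left-hand side is a polynomial in $t$, so it
also vanishes at $t=0$.
\end{proof}

We deduce the part of \cite[Proposition 4.9]{KU} that is needed for the
extension.

\begin{proposition}\label{prop:local}
If $f,h\in\Cc$ agree on a neighbourhood of $\supp Z$, then $Z(f)=Z(h)$.
\end{proposition}

\begin{proof}
Let $\Omega=\R^n\setminus\supp Z$. We claim that
\begin{equation}\label{eq:smooth}
  P(w+\phi)=P(w)\qquad\text{for all smooth } w\in\Dc
  \text{ and all }\phi\in C_c^\infty(\Omega).
\end{equation}
Split $\phi$ by a partition of unity and add the finitely many pieces to $w$ one
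at a time. This reduces the claim to the case $\phi\in C_c^\infty(U)$, where $P$
is constant on $C_c^\infty(U)$. Choose $\psi\in C_c^\infty(U)$ with $\psi=w$ on
$\supp\phi$. Since $(w-\psi)\phi=0$, Lemma~\ref{lem:disjoint} gives
$\Delta_\phi P(w)=\Delta_\phi P(\psi)$. The latter is $0$ because $\psi$ and
$\psi+\phi$ lie in $C_c^\infty(U)$. This proves \eqref{eq:smooth}.

Let $R$ be larger than the Lipschitz constants of $f$ and $h$, and set
\[
  f_j=f\vee(R|\cdot|-j),\qquad h_j=h\vee(R|\cdot|-j).
\]
Both functions equal $R|\cdot|-j$ outside a compact set, so $f_j-h_j$ has compact
support in $\Omega$. Let $\rho_\varepsilon\ge0$ be a smooth mollifier supported
in $B_\varepsilon$. By Lemma~\ref{lem:C}, the functions $f_j$, $h_j$ and the
smooth convex functions $f_j*\rho_\varepsilon$, $h_j*\rho_\varepsilon$ belong to
$\Cc$. For small $\varepsilon$ the last two differ by an element of
$C_c^\infty(\Omega)$, so $Z(f_j*\rho_\varepsilon)=Z(h_j*\rho_\varepsilon)$ by
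\eqref{eq:smooth}. Let $\varepsilon\to0$ and then $j\to\infty$. In both limits
the functions converge pointwise, so \ref{F:epi} and the continuity of $Z$ give
$Z(f)=Z(h)$.
\end{proof}

\section{Extension results}\label{sec:ext}

Suppose that $f\in\Conv(\R^n)$ is finite and $R$-Lipschitz on $K\in\K^n$.
McShane's extension \cite{McS} of $f|_K$ is
\[
  Ef(x)=E_{K,R}f(x)\coloneqq\min_{y\in K}\bigl(f(y)+R|x-y|\bigr),
  \qquad x\in\R^n.
\]
It agrees with $f$ on $K$. It is convex, as the expression being minimized is
jointly convex in $(x,y)$. Since $Ef-R|\cdot|$ is bounded, $Ef\in\Cc$ by
Lemma~\ref{lem:C}. If $h$ is a second such function, the formula shows that
\begin{equation}\label{eq:E}
  \sup_{\R^n}|Ef-Eh|\le\max_K|f-h|,\qquad\text{and}\qquad
  Ef\wedge Eh=E(f\wedge h)\quad\text{if } f\wedge h\text{ is convex}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Uniqueness follows from \ref{F:dense}. Put $S=\supp Z$. If $S$ is empty, then $Z$
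is constant by Proposition~\ref{prop:local} and extends as a constant. So let
$S\ne\emptyset$.

Given finitely many functions in $\Gamma_Z$, choose $\varepsilon>0$ so small that
$\conv S+B_{2\varepsilon}$ lies in the interior of each of their domains. By
\ref{F:Lip}, they have a common Lipschitz constant $R$ on the neighbourhood
$K=\conv S+B_\varepsilon$ of $S$, so $E=E_{K,R}$ can be applied to all of them.
In particular, each $f\in\Gamma_Z$ agrees near $S$ with some $\tilde f\in\Cc$,
for example with $Ef$. We define
\[
  \widehat Z(f)\coloneqq Z(\tilde f).
\]
By Proposition~\ref{prop:local} the choice of $\tilde f$ is irrelevant. Hence
$\widehat Z$ extends $Z$, and $\widehat Z(f+\ell)=Z(\tilde f+\ell)$ is a
polynomial of degree at most $d$ in the affine function $\ell$.

Let $f,h,f\vee h,f\wedge h\in\Gamma_Z$, and use the same $K$ and $R$ for all
four. The functions $Ef\vee Eh$ and $Ef\wedge Eh$ belong to $\Cc$, the second one
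by \eqref{eq:E}. On $K$ they agree with $f\vee h$ and $f\wedge h$. Thus
\begin{align*}
  \widehat Z(f\vee h)+\widehat Z(f\wedge h)&=Z(Ef\vee Eh)+Z(Ef\wedge Eh)\\
  &=Z(Ef)+Z(Eh)=\widehat Z(f)+\widehat Z(h).
\end{align*}

Finally, let $f_j\to f$ in $\Gamma_Z$, and choose $\varepsilon$ and $K$ for $f$
as above. By \ref{F:epi}, the convergence is uniform on $K+B_\varepsilon$. By
\ref{F:Lip}, $f$ and all $f_j$ with $j$ large have a common Lipschitz constant
$R$ on $K$. Now \eqref{eq:E} shows that $Ef_j\to Ef$ uniformly, so
$\widehat Z(f_j)=Z(Ef_j)\to Z(Ef)=\widehat Z(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f\in\Gamma$ and $f_j\in\Cc$ increase to $f$, then $f_j+I_\A$ also increase to
$f$, because $\dom f\subset\A$. By \ref{F:dense}, a continuous map $Y$ on
$\Gamma$ is therefore determined by $Y(\,\cdot+I_\A)$. This gives the injectivity
in (a) and the uniqueness in (b).

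In the situation of (b) we have $\Gamma\subset\Gamma_Z$. Let $Y$ be the
restriction of $\widehat Z$ to $\Gamma$. Then $Y\in\PV_d(\Gamma,V)$, and
$Y(f+I_\A)=Z(f)$ for $f\in\Cc$, since $f+I_\A$ and $f$ agree on the neighbourhood
$\interior\Oc$ of $\supp Z$. This proves (b).

The map in (a) takes values in the stated set by Proposition~\ref{prop:compact}.
The same proposition, applied to the $(\R^n,\R^n)$-cone $\Cc$, shows that every
element of $\PV_d(\Cc,V)$ has compact support. So the map is onto by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
The finite convex functions and the Lipschitz convex functions both form
$(\R^n,\R^n)$-cones. For either cone $\Gamma$, restriction to $\Cc$ is a
bijection $\PV_d(\Gamma,\R)\to\PV_d(\Cc,\R)$ by Theorem~\ref{thm:main}(a). Hence
restriction from the first cone to the second is a bijection as well.
\end{proof}

\end{document}
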